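\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Wa}{W^{aff}}
\newcommand{\We}{\widetilde{W}^{aff}}
\newcommand{\md}{\text{-mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
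\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Four}{Four}

\begin{document}

\title{The Fourier transform for the quantum Toda lattice over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify bi-Whittaker $\cD$-modules on a split reductive group with modules for the affine nil-Hecke ring, over every commutative ring and for every value of $\hbar$. We deduce the exact range of validity of the Fourier transform for the quantum Toda lattice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Toda lattice.}
Let $G$ be a split reductive group over $\Z$, with opposite Borel subgroups $B=TN$, $B_-=TN_-$ and Chevalley generators $e_i,f_i,h_i$ ($i\in I$). Write $\bX$ for the character lattice of $T$, and identify $\ft$ with the cocharacter lattice. Let $\psi\in\fg^*$ take the value $1$ on each $e_i$ and vanish on $\ft$ and on the other root spaces.

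Put $R=\Z[\hbar]$. For a smooth affine scheme $V$ over $\Z$, let $\cD(V)$ be the $R$-algebra of differential operators generated by functions and vector fields, with all commutators multiplied by $\hbar$.\footnote{There are no divided powers: at $\hbar=1$ in characteristic $p$ these are the crystalline differential operators.} The enveloping algebra $U=U(\fg)$ is defined with the same convention. Put $\cD=\cD(G)$, and let $l,r:U\to\cD$ differentiate the actions of $G$ on $\cO(G)$ by left and right translation. A \emph{bi-Whittaker module} is a $\cD$-module with a compatible algebraic action of $N\times N$, whose differentials $d_l,d_r$ satisfy
\begin{equation}\label{biwh}
l(x)+\psi(x)=\hbar\, d_l(x),\qquad r(x)-\psi(x)=\hbar\, d_r(x)\qquad(x\in\fn).
\end{equation}
These form an abelian category $\cW$.

Now let $k$ be any commutative ring with a chosen element $\hbar$, that is, any $R$-algebra. A subscript $k$ denotes base change from $R$ to $k$; thus $\cW_k$ is the category of bi-Whittaker $\cD_k$-modules. The quantum Toda lattice over $k$ is the algebra
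$$
Toda_k(G)=\big(\cD_k/\cD_k((l+\psi)(\fn)+(r-\psi)(\fn))\big)^{N\times N}.
$$
It acts on $M^{N\times N}$ for every $M\in\cW_k$. For $k=\mathbb C$ and $\hbar=1$ it is the algebra $Toda_1(G)$ of \cite{Lo1}, and taking invariants identifies $\cW_k$ with its category of modules.

\subsection{The nil-Hecke ring.}\label{nil}
Let $A=\Sym(\ft)[\hbar]$, with fraction field $K$, so that $A_k=\cO(\ft^*_k)$. An \emph{affine coroot} is an element $a=\alpha^\vee+n\hbar$ of $A$, with $\alpha$ a root and $n\in\Z$. It determines a reflection $s_a$, and each $\lambda\in\bX$ determines a translation $e^\lambda$:
$$
s_a(y)=y-\alpha(y)a,\qquad e^\lambda(y)=y-\hbar\lambda(y)\qquad(y\in\ft).
$$
The reflections generate $\Wa$, and together with the translations they generate $\We$. We take the base $\{a_j\}_{j\in I^{aff}}$ of the affine coroots for which $a_i=h_i+\hbar$ when $i\in I$, and write $s_j=s_{a_j}$. Then $W=\langle s_i\rangle_{i\in I}$ acts by the dot action, and $\We=\bX\rtimes W=\Wa\rtimes\Omega$, where $\Omega$ consists of the elements of length zero.

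The \emph{affine nil-Hecke ring} $\bH\subset K\rtimes\We$ is generated by $S=A\rtimes\We$ and the Demazure operators $\partial_a=a^{-1}(1-s_a)$. It acts on $A$. We use the following facts of Kostant and Kumar \cite{KK}, \cite[Ch.~XI]{Ku}. The ring $\bH$ is generated by $A$, $\Omega$ and the $\partial_j=\partial_{a_j}$. Its defining relations are the braid relations, the rules for conjugation by $\Omega$, and
\begin{equation}\label{leib}
\partial_j^2=0,\qquad \partial_jf=s_j(f)\partial_j+\partial_j(f)\quad(f\in A).
\end{equation}
The products $\partial_\gamma$ along reduced words ($\gamma\in\We$) form a basis of $\bH$ as a left and as a right $A$-module.\footnote{Topologically, $\bH$ is the integral $T^\vee\times\mathbb G_m$-equivariant homology of the affine flag variety of the dual group $G^\vee$. We do not use this.}

\subsection{The Fourier transform.}
An $S_k$-module $L$ is a $\We$-equivariant quasicoherent sheaf on $\ft^*_k$. We say that $L$ \emph{descends} for a finite subgroup $\Gamma$ if $A_k\otimes_{A_k^\Gamma}L^\Gamma\to L$ is bijective. The superscript $fpd$ marks the sheaves which descend for every finite parabolic subgroup of $\Wa$. For $k=\mathbb C$ and $\hbar=1$, Lonergan \cite{Lo1} constructed an equivalence
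\begin{equation}\label{lon}
Toda_k(G)\md\cong QCoh^{\We}(\ft^*_k)^{fpd},
\end{equation}
and Ginzburg \cite{Gi} found an algebraic proof through the nil-Hecke ring. It was later shown that the simple reflections suffice to test descent \cite{Lo2}, and the equivalence has derived and monoidal refinements \cite{Ga}, \cite{GG1}. All of these results are in characteristic zero. In the classical limit, Yun and Zhu \cite{YZ} and Riche \cite{Ri} work integrally, after inverting certain primes.

Our main theorem has no hypothesis on $G$, $k$ or $\hbar$.

\begin{thm}\label{thm1}
The formula $\Phi(M)=(M/r(\fn_-)M)^{N\times1}$ defines an equivalence of categories
$$
\Phi:\cW_k\xrightarrow{\ \sim\ }\bH_k\md .
$$
It identifies $M^{N\times N}$ with the vectors of $\Phi(M)$ killed by all $\partial_i$, $i\in I$.
\end{thm}

Restricting to $S_k$ gives an exact faithful functor $\Four:\cW_k\to QCoh^{\We}(\ft_k^*)$, the Fourier transform. Say that $L$ has \emph{trivial reflection isotropy} if $(1-s_a)L\subset aL$ for every affine coroot $a$.

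\begin{thm}\label{thm2}
Suppose that $G$ is not a torus.
\begin{enumerate}
\item $\Four$ is fully faithful if and only if $2\in k^\times$. In that case its essential image consists of the sheaves admitting a resolution by $A_k$-flat equivariant sheaves with trivial reflection isotropy.
\item If $6\in k^\times$, the image consists of the sheaves which descend for each $\langle s_j\rangle$, $j\in I^{aff}$. This description fails for $GL_3$ over $\mathbb F_3$ at $\hbar=0$.
\item $\Four$ is bijective on all $\Ext$ groups if and only if $|W|\in k^\times$.
\end{enumerate}
\end{thm}

Let $\tau$ be the torsion index of $G^\vee$: the positive generator of $\partial_{w_0}(\Sym^{\dim N}\ft)\subset\Z$. For example, $\tau=1$ for $GL_n$. The literal form \eqref{lon} of the transform has the following range.

\begin{thm}\label{thm3}
Suppose that $G$ is not a torus. The following are equivalent:
\begin{enumerate}
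\item $2\tau\in k^\times$;
\item $\Four$ is fully faithful, and $M\mapsto M^{N\times N}$ is an equivalence from $\cW_k$ to $Toda_k(G)\md$.
\end{enumerate}
When they hold, these two functors induce an equivalence \eqref{lon}.
\end{thm}

\subsection{}
The proofs in \cite{Lo1} and \cite{Gi} rest on Kostant's slice, the first by way of \cite{BF}. At primes dividing $\tau$ the functor of Whittaker vectors need not be exact, and we replace the slice by the flat cover $\psi+\ft^*$. The functor $\Phi$ is an integral form of the one given by Ginzburg's Miura bimodule \cite{Gi}. We show that it is represented by a projective generator, and we compute its endomorphism ring in codimension one, in the manner of \cite{GKV}, \cite{BFN}. Neither geometric Satake nor the complex case of the theorem is used.

\section{Coadjoint orbits}

For background on group schemes and distribution algebras, see \cite{Ja}.

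\subsection{Gradings.}
Write $\hgt$ for the height of a weight in the root lattice, or of a weight vector. The \emph{Kazhdan grading} puts $\hbar$ in degree $1$ and a weight vector $x\in\fg$ in degree $1-\hgt x$. It puts a function on $G$, $N$ or $B_-$ of weight $\beta$ for conjugation in degree $-\hgt\beta$. Thus $U$, $\cD$ and $A$ are graded, and $\cO(N)$ has generators of positive degree.

Regard $\ft^*$ as the space of functionals vanishing on all root spaces, and put $\Sigma=\psi+\ft^*$. This is the intersection of the $N$-stable space $\psi+\fn^\perp$ with the $B_-$-stable space $\fn_-^\perp$.

\subsection{Two flat maps.}
Over an algebraically closed field, let $V^\circ\subset\fg^*$ be the set of functionals which vanish on $\fb_-$ and on no $e_i$. It is $B_-$-stable, of dimension $\dim N$, and contains $\psi$.

\begin{lem}\label{bruhat}
If $\eta\in V^\circ$, $g\in G$ and $g\eta\in\fn_-^\perp$, then $g\in B_-$.
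\end{lem}
\begin{proof}
Write $g=b\dot wb'$ with $b,b'\in B_-$. Then $\dot wb'\eta$ vanishes on $\fn_-$, but on none of the root spaces $\fg_{w\alpha_i}$. So every $w\alpha_i$ is positive, and $w=1$.
\end{proof}

\begin{prop}\label{flat1}
The action map $N\times\Sigma\to\psi+\fn^\perp$ makes $\cO(N\times\Sigma)$ a graded free $\cO(\psi+\fn^\perp)$-module of rank $|W|$.
\end{prop}
\begin{proof}
Both rings are polynomial over $\Z$, with $\dim T$ generators of degree $1$ and one more generator for each positive root $\alpha$. The latter has degree $\hgt\alpha$ on $N\times\Sigma$ and $1+\hgt\alpha$ on $\psi+\fn^\perp$. By Lemma \ref{bruhat}, the only geometric point over $\psi$ is $(1,\psi)$. Over any field, the generators of $\cO(\psi+\fn^\perp)$ therefore form a homogeneous system of parameters, hence a regular sequence. So we have freeness over every field, with generators in degrees independent of the field, and freeness over $\Z$ follows. The rank is $\prod_{\alpha>0}(1+\hgt\alpha)/\hgt\alpha$, which equals $|W|$ by \cite{Mac}.
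\end{proof}

\begin{prop}\label{flat2}
The action map $B_-\times\Sigma\to\fn_-^\perp$ is flat.
\end{prop}
\begin{proof}
Both schemes are smooth over $\Z$, so it suffices to work over an algebraically closed field and bound the dimensions of the fibers by $\dim T$. The action of $B_-$ on $\fn_-^\perp$ preserves restriction to $\ft$. Hence a nonempty fiber is a coset of the stabilizer of some $\psi+\xi\in\Sigma$. For $c\ne0$, the element $\psi+c\xi$ is $T$-conjugate to a multiple of $\psi+\xi$. By semicontinuity we may thus assume $\xi=0$, and it is enough to prove that $B_-\psi=V^\circ$.

Let $\eta\in V^\circ$. The map $N\to\fn_-^*$, $n\mapsto(n\eta)|_{\fn_-}$, is a map of smooth varieties of the same dimension, and by Lemma \ref{bruhat} its fiber over $0$ is the single point $1$. It is therefore flat at $1$, and its image contains a neighborhood of $0$. That neighborhood contains a nondegenerate character of $\fn_-$. Conjugating further by $\dot w_0$ and by $T$, we see that $\eta$ is $G$-conjugate into $\psi+\fn^\perp$. By Proposition \ref{flat1} it is then conjugate to some $\psi+\xi$. Lemma \ref{bruhat} shows that the conjugating element lies in $B_-$, and this forces $\xi=0$.
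\end{proof}

\begin{cor}\label{koszul}
Let $(H,Z)$ be $(N,\psi+\fn^\perp)$ or $(B_-,\fn_-^\perp)$, and let $\cE$ be an $H$-equivariant $\cO(Z)$-module. Then $\Tor^{\cO(Z)}_n(\cO(\Sigma),\cE)=0$ for $n>0$. In the first case, $\cE|_\Sigma=0$ implies $\cE=0$.
\end{cor}
\begin{proof}
By equivariance, $\cO(H)\otimes\Tor_n(\cO(\Sigma),\cE)$ is the $n$th derived pullback of $\cE$ along the action map $H\times\Sigma\to Z$. This map is flat, and in the first case faithfully flat.
\end{proof}

\section{Whittaker modules}

\subsection{}
In this section we study one side of \eqref{biwh}. A \emph{Whittaker module} is a $U$-module $M$ with a compatible action of $N$, whose differential satisfies $x-\psi(x)=\hbar\,d(x)$ for $x\in\fn$. Call the resulting category $Wh$. The functor $M\mapsto M^N$ is represented by $Q=U/U(x-\psi(x):x\in\fn)$. We shall use instead the functor
$$
F:Wh\to A\md,\qquad F(M)=M/\fn_-M.
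$$
Note that $F(Q)=A$. Let $H_\bullet(\fn_-,M)$ be the homology of the Chevalley--Eilenberg complex $\Lambda^\bullet\fn_-\otimes M$, with brackets multiplied by $\hbar$.

\begin{prop}\label{exact}
For $M\in Wh$ we have $H_n(\fn_-,M)=0$ for $n>0$, and $F(M)=0$ only if $M=0$. So $F$ is exact and faithful.
\end{prop}
\begin{proof}
We degenerate to Corollary \ref{koszul}, adapting the method of \cite{GanG}. Let $M_{\le j}$ be the submodule killed by all distributions on $N$ of height greater than $j$. This filtration is exhaustive, it vanishes for $j<0$, and a distribution of height $c$ lowers it by $c$.

We claim that $xM_{\le j}\subset M_{\le j+1-c}$ for $x\in\fg$ of height $c$. Let $m\in M_{\le j}$, and let $u$ be a distribution of height greater than $j+1-c$. Then $u(xm)=\sum(u'x)(u''m)$, where $\sum u'\otimes u''$ is the coproduct of $u$. We have $u''m\in M_{\le j'}$ with $j'=j-\hgt u''$, while $u'x\in\fg$ has height greater than $j'+1$. If $j'<0$ then $u''m=0$. Otherwise $u'x$ has height at least $2$, so it acts as $\hbar\,d(u'x)$ and kills $u''m$. This proves the claim.

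It follows that $\gr M$ is an $N$-equivariant $\Sym\fg$-module.\footnote{For this filtration $\hbar$ is a scalar, of degree $0$.} For $x\in\fn$ of height $c$, the operator $x-\psi(x)=\hbar\,d(x)$ lowers the filtration by $c$, so it acts by zero on $\gr M$. Thus $\gr M$ is a module over $\cO(\psi+\fn^\perp)$. The associated graded of the Chevalley--Eilenberg complex is the Koszul complex computing its derived restriction to $\Sigma$. The filtration is exhaustive and bounded below, so Corollary \ref{koszul} gives the vanishing, and gives $\gr F(M)=(\gr M)|_\Sigma$, which is nonzero if $M$ is.
\end{proof}

\subsection{Descent.}
The functor $F$ has a right adjoint $\nabla$. For an $A$-module $L$, let $\nabla(L)=\cO(N)\otimes L$, on which $N$ acts by right translation. For $x\in\fg$, write $\Ad_nx=y+z$ with $y\in\fb_-$ and $z\in\fn$, let $\bar y$ be the image of $y$ in $\ft$, and put
$$
(x\phi)(n)=(\bar y+\psi(z))\phi(n)+\hbar\tfrac{d}{dt}\phi((1+tz)n)|_{t=0}.
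$$
For $L=A$ this is the usual action on the universal line bundle over the open cell of $B_-\backslash G$, twisted by $\psi$. For general $L$ it is obtained from that one by base change. So $\nabla(L)\in Wh$. An $N$-map $M\to\nabla(L)$ has the form $m\mapsto(n\mapsto\varpi(nm))$ for a unique $\varpi:M\to L$. By the displayed formula, it is $U$-linear exactly when $\varpi$ factors through an $A$-linear map $F(M)\to L$. This is the adjunction.

\begin{prop}\label{E}
The ring $E=\End(F)$ is graded free of rank $|W|$ as a left $A$-module, and $F:Wh\to E\md$ is an equivalence. The object $P$ with $F(P)=E$ has a finite filtration whose subquotients are isomorphic to $Q$.
\end{prop}
\begin{proof}
We have $F\nabla=C\otimes_A-$, where $C$ is the nonnegatively graded bimodule $F\nabla(A)$. By exactness of $F$, the element $\hbar$ acts injectively on $C$. Moreover $C/\hbar C$ is the ring of functions on
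$$
\{(n,\zeta)\in N\times\Sigma: n^{-1}\zeta\in\Sigma\},
$$
and the right action of $A$ is through $\zeta$. By Proposition \ref{flat1} and the graded Nakayama lemma, $C$ is graded free of rank $|W|$ as a right $A$-module.

By Proposition \ref{exact} and the Barr--Beck theorem, $Wh$ is the category of $C$-comodules. These are the modules over the dual ring $\Hom_{A^{op}}(C,A)=E$.

The object $P$ is the equalizer of two homogeneous maps $\nabla(E)\rightrightarrows\nabla(C\otimes_AE)$, so it is graded and bounded below. Let $M\neq0$ be any such Whittaker module with $F(M)$ graded free of finite rank. Its lowest degree component is $N$-invariant, and maps isomorphically to the lowest component of $F(M)$. So there is a homogeneous map $Q\to M$ for which $A\to F(M)$ is the inclusion of a basis vector. This map is injective by Proposition \ref{exact}, and we conclude by induction on the rank.
\end{proof}

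Note that $P$ represents $F$.

\subsection{Demazure operators.}

\begin{lem}\label{dem}
For each $i\in I$ there is an element of $E$ which acts on $F(Q)=A$ as $\partial_i$. It satisfies the second relation of \eqref{leib} and kills the classes of $N$-invariant vectors.
\end{lem}
\begin{proof}
Let $x_i(t)$ be the root subgroup of $e_i$. For $m\in M$, write the class of $x_i(t)m$ in $F(M)[t]$ as $\sum\mu_n(m)t^n$, and put $\mu_{-1}=0$. Each $\mu_n$ kills $\fg_{-\beta}M$ for positive $\beta\ne\alpha_i$. The element $e_i$ acts on $x_i(t)m$ as $1+\hbar\frac d{dt}$, and $x_i(t)$ conjugates $f_i$ to $f_i+th_i-t^2e_i$ and $y\in\ft$ to $y-t\alpha_i(y)e_i$. Therefore
\begin{align*}
\mu_n(f_im)&=(h_i-(n-1)\hbar)\mu_{n-1}(m)-\mu_{n-2}(m)\qquad(n\ge1),\\
\mu_n(ym)&=(y-n\hbar\alpha_i(y))\mu_n(m)-\alpha_i(y)\mu_{n-1}(m).
\end{align*}
Put $c_n=\prod_{j=0}^{n-2}(h_i-j\hbar)$ and $\theta=-\sum_{n\ge1}c_n\mu_n$. The sum is finite on each vector. By the first formula $\theta$ kills $f_iM$, so it defines an element of $E$. Since $c_{n+1}+n\hbar c_n=a_ic_n$, the second formula gives $\theta y=s_i(y)\theta+\alpha_i(y)$. Clearly $\theta$ kills invariant vectors. These two properties determine its action on $A$.
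\end{proof}

\section{The big cell}

\subsection{}
Let $G^\circ=NTN_-$, and for $\lambda\in\bX$ define $e^\lambda\in\cO(G^\circ)$ by $e^\lambda(ntu)=\lambda(t)$. The function $\delta=e^{-2\rho}$ extends to $G$ as a matrix coefficient of $\Lambda^{\dim N}\fg$, and $G^\circ$ is the locus where it is invertible. For a $\cD$-module $M$ we write $F(M)=M/r(\fn_-)M$. Right $N_-$-invariant functions act on $F(M)$, and so does $l(U)$.

We will use the following identity on a unimodular group. If $x_j$ is a basis of the Lie algebra and $\Ad_{g^{-1}}x=\sum\phi_j(g)x_j$, then
\begin{equation}\label{unimod}
l(x)=-\sum\phi_j\,r(x_j)=-\sum r(x_j)\,\phi_j .
\end{equation}

The next statement is a form of the cleanness of Whittaker sheaves; compare \cite{BBM}. The proof has to allow $\hbar=0$ and positive characteristic.

\begin{prop}\label{clean}
For $M\in\cW$, the function $\delta$ acts bijectively on $F(M)$.
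\end{prop}
\begin{proof}
Let $\pi:G\to G/N_-$ be the projection, and put $\mathcal M=\pi_*M/r(\fn_-)\pi_*M$. The affine open sets $V_w=\pi(\dot wG^\circ)\cong\dot wNT$ cover $G/N_-$. Restricting to $V_w$ amounts to inverting a left translate of $\delta$, which commutes with $r(\fn_-)$. By Proposition \ref{exact}, the Chevalley--Eilenberg complex of $\pi_*M$ is therefore a finite resolution of $\mathcal M$. Its terms have no higher cohomology, so $\Gamma(\mathcal M)=F(M)$.

Since $\cD(\dot wG^\circ)=\cD(V_w)\otimes_R\cD(N_-)$, the ring $\cD(V_w)$ acts on $\mathcal M(V_w)$. By \eqref{unimod} for $N_-$, each $l(x)$ acts as the vector field which it induces on $V_w$. Let $\cE$ be the kernel or the cokernel of $\mathcal M\to\mathcal M[\delta^{-1}]$. It inherits these actions, the left $N$-equivariance, and the first relation of \eqref{biwh}. We must show that $\cE=0$.

Otherwise, choose $w$ of minimal length with $\cE(V_w)\ne0$. Then $w\ne1$, so $w^{-1}\alpha_i<0$ for some $i$. Put $N'=N\cap wNw^{-1}$ and $N''=N_-\cap wNw^{-1}$, and identify $N'\times N''\times T$ with $V_w$ by $(n',n'',t)\mapsto n'n''\dot wt$. Let $J'$ and $J''$ be the augmentation ideals of $\cO(N')$ and $\cO(N'')$. The Bruhat cell $C_w=\pi(N\dot wT)$ is cut out in $V_w$ by $J''$, and its complement in $V_w$ is covered by the $V_y$ with $y<w$. So $\cE|_{V_w}$ is supported on $C_w$, and the annihilator $\cE^0$ of $J''$ in $\cE(V_w)$ is nonzero. The cell $C_w$ is closed in the $N$-stable open set $\bigcup_{y\le w}V_y$, so $\cE^0$ is the space of sections of an $N$-equivariant sheaf on $C_w$. In particular $d_l(e_i)$ is locally nilpotent on $\cE^0$, and $l(e_i)=-1+\hbar\,d_l(e_i)$ is bijective on it.

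Put $\mu=2\rho^\vee$, and let $c\in\mathbb G_m$ act on $V_w$ by $z\mapsto(w\mu)(c)\,z\,\mu(c)^{-1}$. The root coordinates on $N'$ and $N''$ have negative weight, the corresponding partial derivatives have positive weight, and $\cD(T)$ has weight zero. The vector field $l(e_i)$ has weight $\langle w^{-1}\alpha_i,\mu\rangle<0$. Expand it in monomials with the coordinates of $N'$ on the left and those of $N''$ on the right. By weight, each monomial contains a coordinate, so
$$
l(e_i)\in J'\cD(V_w)+\cD(V_w)J''.
$$
Hence $\cE^0=l(e_i)\cE^0\subset J'\cE(V_w)$. But equivariance gives $\cE(V_w)=\cO(N')\otimes\cE(V_w)^{N'}$, so $J'\cE(V_w)$ contains no nonzero $N'$-invariant vector. As $N'$ is unipotent, $\cE^0$ does contain one. This is a contradiction.
\end{proof}

\subsection{A projective generator.}
By Proposition \ref{clean}, $F(M)$ is an $N$-equivariant module over $\cO(G^\circ)^{N_-}=\cO(N)\otimes\cO(T)$. Consequently
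\begin{equation}\label{hopf}
F(M)=\cO(N)\otimes\Phi(M),\qquad \Phi(M)\cong F(M)/J_NF(M),
\end{equation}
where $J_N$ is the augmentation ideal of $\cO(N)$. So $\Phi$ is exact and faithful, and commutes with direct sums. The ring $\bH'=\End(\Phi)$ receives a map from $E$. It also contains the functions $e^\lambda$, which satisfy $e^\lambda y=(y-\hbar\lambda(y))e^\lambda$ for $y\in\ft$.

Let $Y=\cD/\cD(l+\psi)(\fn)$. This is a right $U$-module through $r$, and $\cP=Y\otimes_UP$ is bi-Whittaker, with the second copy of $N$ acting diagonally. For $M\in\cW$, exactness of $F$ gives
$$
\Hom_\cW(\cP,M)=\Hom_{Wh}(P,M^{N\times1})=F(M^{N\times1})=\Phi(M).
$$
Thus $\cP$ is a compact projective generator, and
\begin{equation}\label{morita}
\Phi:\cW\xrightarrow{\ \sim\ }\bH'\md,\qquad \bH'=\Phi(\cP).
\end{equation}
It remains to compute $\bH'$.

\subsection{}\label{X}
Since $G^\circ=N\times B_-$, we have $Y[\delta^{-1}]=\cO(N)\otimes\cD(B_-)$. So \eqref{hopf} and Proposition \ref{clean} give
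$$
\bH'=X\otimes_UP,\qquad X=\cD(B_-)/r(\fn_-)\cD(B_-)\cong A\otimes\cO(B_-).
$$
Here $X$ is a graded $(A,U)$-bimodule on which the $e^\lambda$ act from the left. Right translation gives an $A$-linear action of $B_-$ on $X$, compatible with that of $U$, and
\begin{equation}\label{O}
\bar y\,v-v\,y=\hbar\,d(y)v\qquad(y\in\fb_-,\ v\in X).
\end{equation}
Modulo $\hbar$, the module $X$ is $\cO(B_-\times\ft^*)$, and $U$ acts through the map $(b,\xi)\mapsto b^{-1}(\psi+\xi)\in\fg^*$.

Put $\mathbb V=U/\fn_-U$. Sending $e^\lambda\otimes u$ to $e^\lambda\cdot1\cdot u$ defines a $B_-$-equivariant map of bimodules $\iota_0:\bigoplus_\lambda e^\lambda\otimes\mathbb V\to X$. On tensoring with $P$, it becomes the multiplication map
$$
\iota:\bigoplus_{\lambda\in\bX}e^\lambda\otimes E\to\bH'.
$$
Grading $X$ by $T$-weights modulo the root lattice $\Lambda$ makes $\bH'$ an $\bX/\Lambda$-graded $A$-module, in which $e^\lambda E$ has degree $\lambda$.

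\begin{lem}\label{generic}
Let $p$ be a prime such that no coroot lies in $p\ft$. Then $\iota$ becomes bijective after localizing, on the left, at the prime $\fq=(p,\hbar)$ of $A$.
\end{lem}
\begin{proof}
It suffices to treat $\iota_0$. Filter its source by height in $\mathbb V\cong A\otimes_RU(\fn)$. Filter $X=A\otimes\cO(T)\otimes\cO(N_-)$ by height in $\cO(N_-)$, so that the $j$th term is the annihilator of the distributions on $N_-$ of height less than $-j$. Being equivariant, $\iota_0$ respects these filtrations and the $T$-weights. In each filtration degree and weight, source and target are free over $A$ of the same finite rank. It is therefore enough to prove injectivity over the residue field $\kappa$ of $\fq$.

Let $\xi\in\ft^*(\kappa)$ be the tautological point. Over $\kappa$, the map $\iota_0$ is pullback of functions along
$$
B_-\to T\times\fn^*,\qquad tu\mapsto\big(t,\ (u^{-1}t^{-1}(\psi+\xi))|_{\fn}\big).
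$$
In terms of root coordinates $u_\beta$ on $N_-$, the value of the second component on the root vector $e_\alpha$ is $\pm\xi(\alpha^\vee)u_\alpha$, plus a function of $t$ and of the $u_\beta$ with $\hgt\beta<\hgt\alpha$. Since $\xi(\alpha^\vee)\ne0$, this map is an isomorphism.
\end{proof}

\begin{lem}\label{tf}
$\bH'$ is torsion-free as a left $A$-module.
\end{lem}
\begin{proof}
Let $Z$ be a subquotient of $X$ as a graded $B_-$-equivariant bimodule. We claim that $H_n(Z):=\Tor_n^U(Z,Q)$ vanishes for $n>0$.\footnote{This is an integral version of the exactness of the Whittaker functor on category $\mathcal O$; compare \cite{Ba}.} These groups are computed by the Chevalley--Eilenberg complex of $\fn$, twisted by $\psi$.

Passing to a direct limit, we may assume that $Z$ is generated by a graded $B_-$-submodule which is finitely generated over $\Z$. By \eqref{O}, $Z$ is then finitely generated over the Noetherian ring $A\otimes_RU(\fn)^{op}$. Hence each $H_n(Z)$ is a finitely generated graded $A$-module. If $\hbar Z=0$, then $Z$ is a $B_-$-equivariant $\cO(\fn_-^\perp)$-module by \eqref{O}, and the claim is Corollary \ref{koszul}. If $\hbar$ is injective on $Z$, then $H_n(Z)/\hbar H_n(Z)$ embeds in $H_n(Z/\hbar Z)=0$, and the claim follows from the graded Nakayama lemma. In general $Z$ is a finite extension of modules of these two kinds, so the claim holds.

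By Proposition \ref{E} we get $\Tor_1^U(X/fX,P)=0$ for every nonzero homogeneous $f\in A$. As $X$ is free over $A$, such an $f$ acts injectively on $X\otimes_UP$. This module is graded, so it is torsion-free.
\end{proof}

\subsection{The polynomial module.}\label{poly}
Let $M_0$ be the quotient of $\cD$ by the left ideal generated by $(r-\psi)(\fn)$ and the functions vanishing on $N$. This ideal is $N\times N$-stable. By \eqref{unimod} for $G$ and for $N$, the operators $(l+\psi)(\fn)$ kill the generator, so $M_0\in\cW$. The PBW theorem gives $M_0=U(\fb_-)\otimes\cO(N)$, whence $\Phi(M_0)=A$.

The generator is $N\times N$-invariant and is fixed by every $e^\lambda$. Hence $e^\lambda\in\bH'$ acts on $A$ by the translation of the same name, and the elements of Lemma \ref{dem} act by the operators $\partial_i$.

\section{Proof of Theorem \ref{thm1}}

An object of $\cW_k$ is an object of the $R$-linear category $\cW$ with an action of the $R$-algebra $k$, and similarly for $\bH_k\md$. We may therefore take $k=R$.

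\subsection{Simply connected case.}
Suppose that the derived group of $G$ is simply connected. Then every coroot is primitive in $\ft$. So Lemma \ref{generic} applies to all $p$, and every affine coroot is $\We$-conjugate to some $a_i$ with $i\in I$. In particular, $\bH$ is generated by $A$, the $e^\lambda$ and the $\partial_i$, $i\in I$. By \eqref{morita}, our task is to prove that $\bH'=\bH$.

\begin{enumerate}
\item \emph{The action on $A$ embeds $\bH'$ in $K\rtimes\We$, and the image contains $\bH$.} By Lemma \ref{dem}, for each $w\in W$ there is an element $\sigma_w\in E$ acting on $A$ as $w$. Distinct automorphisms of $A$ are linearly independent over $K$, and $E$ has rank $|W|$. So the $\sigma_w$ form a basis of $K\otimes_AE$. By Lemma \ref{generic}, the $e^\lambda\sigma_w$ form a basis of $K\otimes_A\bH'$, and by \ref{poly} they act on $\Phi(M_0)=A$ as the distinct elements of $\We$. Lemma \ref{tf} now gives the embedding. The image contains the generators of $\bH$.

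From now on we regard $\bH'$ as a subring of $K\rtimes\We$ which preserves $A$. Since $\bH$ is free over the factorial ring $A$, it suffices to show that $\bH'\subset A_\fp\bH$ for each prime $\fp$ of height one.

\item \emph{The primes $(\hbar)$ and $(p)$.} Each lies in some $\fq=(p,\hbar)$, with residue field $\kappa$. We show that the elements of $W$ form a basis of $\kappa\otimes_AE$. Nakayama's lemma and Lemma \ref{generic} then give $A_\fq\bH'=A_\fq S$, which is enough.

Suppose that $\sum c_ww=0$ in $\kappa\otimes_AE$. Multiply on the right by $e^\lambda$ with $\lambda$ regular. We obtain $\sum c_we^{w\lambda}w=0$ in
$$
\kappa\otimes_A\bH'=\bigoplus_\nu\kappa\otimes_Ae^\nu E,
$$
where $w\lambda$ refers to the linear action. The terms lie in distinct summands, so each is zero. As $e^{w\lambda}w$ is a unit of $\bH'$, this gives $c_w=0$.

\item \emph{The remaining primes.} Now $\hbar\notin\fp$, and the residue field $\kappa$ has characteristic zero. Let $\theta\in\bH'$. Using the $\bX/\Lambda$-grading of \ref{X} and multiplying on the right by an element of $\We$, we may assume that $\theta\in K\rtimes\Wa$.

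Suppose that $\gamma\ne1$ in $\Wa$ acts trivially on $A/\fp$. The linear forms $\gamma(y)-y$, $y\in\ft$, lie in $\fp$, so they span a line over $\mathbb Q$, and this line does not contain $\hbar$. Hence the linear part of $\gamma$ is a reflection $s_\alpha$, and its translation part lies in $\mathbb Q\alpha\cap\Lambda=\Z\alpha$. So $\gamma=s_a$ and $\fp=(a)$ for an affine coroot $a$.

If $\fp$ is not of this form, write $\theta=\sum b_\gamma\gamma$ with $b_\gamma\in K$. The homomorphisms $f\mapsto\gamma(f)\bmod\fp$ from $A$ to $\kappa$ are distinct, and therefore linearly independent. If $\fp=(a)$, write instead $\theta=\sum(b_\gamma+b'_\gamma\partial_a)\gamma$, summing over representatives of $\langle s_a\rangle\backslash\Wa$. The same homomorphisms are distinct for these $\gamma$. Moreover $f\mapsto\partial_a\gamma(f)\bmod\fp$ is a derivation at the corresponding $\kappa$-point, nonzero because $\partial_a(a)=2$. Evaluations at distinct points, together with one nonzero tangent vector at each, are again linearly independent.

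In either case, suppose that some coefficient has a pole along $\fp$. Multiply $\theta$ by the least power of a uniformizer which clears all poles, and reduce modulo $\fp$. Since $\theta(A)\subset A$, we get a nontrivial linear relation, which is impossible. So $\theta\in A_\fp\bH$.
\end{enumerate}

This proves that $\bH'=\bH$. The ring $E$ embeds in $\bH\cap(K\rtimes W)=\bigoplus_{w\in W}A\partial_w$ and contains the $\partial_i$, so it equals this subring. Therefore $F(Q)=E/\sum_{i\in I}E\partial_i$. For $M\in Wh$, it follows that $M^N=\Hom(Q,M)$ is the joint kernel of the $\partial_i$ on $F(M)$. This gives the last assertion of the theorem.

\subsection{General case.}
Choose a central extension $\hat G$ of $G$ by a split torus $Z$, such that the derived group of $\hat G$ is simply connected. We mark the objects attached to $\hat G$ with a hat. Both $\hat\cD$ and $\hat\bH$ are graded by the character group $\hat\bX/\bX$ of $Z$. They are strongly graded: $\hat\cD$ because $\hat G\to G$ is a $Z$-torsor, and $\hat\bH$ because it has units $e^\lambda$ in every degree. The Lie algebra $\mathfrak z$ of $Z$ is central in their degree zero parts, and
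$$
\hat\cD_0/\mathfrak z\hat\cD_0=\cD,\qquad\hat\bH_0/\mathfrak z\hat\bH_0=\bH,
$$
the second equality being clear from \ref{nil}. So taking the degree zero part identifies $\cW$ with the category of graded objects of $\hat\cW$ on which each $z\in\mathfrak z$ acts by $\hbar\nu(z)$ in degree $\nu$. It describes $\bH\md$ in the same way.

The generator $\hat\cP$ is graded, and induces the given grading on $\hat\bH$. Hence $\hat\Phi$ is an equivalence on graded objects. The operator equal to $z-\hbar\nu(z)$ in degree $\nu$ is an endomorphism in $\hat\cW$, so it vanishes if and only if its image under $\hat\Phi$ does. Thus $\hat\Phi$ restricts to an equivalence $\cW\cong\bH\md$. Since $\hat\Phi(\hat M)_0=\Phi(\hat M_0)$, this equivalence is $\Phi$. The assertion about invariants also passes to degree zero. \qed

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

By Theorem \ref{thm1}, $\Four$ is the restriction functor from $\bH_k$-modules to $S_k$-modules. For $J\subset I^{aff}$ generating a finite group $W_J$, let $w_J$ be the longest element. Let $S_J=A_k\rtimes W_J$, and let $\bH_J\subset\bH_k$ be generated by $A_k$ and the $\partial_j$, $j\in J$. For an $\bH_J$-module $L$, write $L^J=\Hom_{\bH_J}(A_k,L)$ for the joint kernel of these $\partial_j$. Long words in the $\partial_j$ vanish, so $L^J\ne0$ whenever $L\ne0$.

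\subsection{Fullness.}\label{full}
Suppose that $2\in k^\times$. Let $L$ be an $\bH_k$-module, and drop the index from $s_j,a_j,\partial_j$. The relation $\partial s=-\partial$ shows that $\ker\partial=L^s$. Hence $L^J=L^{W_J}$ for all $J$. For $m,m'\in L^s$ we have
\begin{equation}\label{rankone}
\partial(m+am')=2m'.
\end{equation}
Every $v\in L$ equals $\frac12(1+s)v+\frac12a\partial v$, and $\partial v\in L^s$. So $L$ descends for $\langle s\rangle$, and $\partial$ is determined by the action of $S_k$. The formula also shows that every $S_k$-linear map of $\bH_k$-modules commutes with $\partial$. Thus $\Four$ is fully faithful.

Conversely, let $L$ be an $S_k$-module which descends for every $\langle s_j\rangle$. Then \eqref{rankone} defines operators $\partial_j$ with $s_j=1-a_j\partial_j$. They satisfy \eqref{leib} and are permuted by $\Omega$. So $L$ lies in the image of $\Four$ exactly when these operators satisfy the braid relations.

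The affine coroots are nonzerodivisors in $A_k$, and $S_k\to\bH_k$ becomes an isomorphism when they are inverted. So if $L$ is flat with trivial reflection isotropy, then $\bH_k$ acts on the localization of $L$ and preserves $L$. Free $\bH_k$-modules are of this kind, and the image of $\Four$ is closed under cokernels. This gives the description of the image in Theorem \ref{thm2}(1).

\subsection{Characteristic two.}
Suppose that $2\notin k^\times$. To show that $\Four$ is not full, we may replace $k$ by an algebraically closed field of characteristic $2$. Then $\We$ acts on $\ft_k^*$ through a finite group $\Gamma$.

Assume first that some root $\alpha$ is not in $2\bX$. Let $\xi$ be a general point of the subspace $\alpha^\vee=0$, which has codimension at most one. The stabilizer $\Gamma_\xi$ fixes this subspace pointwise and has determinant $\pm1=1$, so it is a $2$-group. Let $\mathfrak a\subset A_k$ be the radical ideal of the orbit $\Gamma\xi$. Let $\mathfrak a'$ be the ideal generated by the squares of the $\Gamma$-invariant functions in $\mathfrak a$; its radical is $\mathfrak a$. For invariant $f$ we have $\partial_j(f^2)=2f\partial_j(f)=0$, so $L=A_k/\mathfrak a'$ is an $\bH_k$-module.

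The $2$-group $\Gamma_\xi$ fixes a nonzero vector in the socle of $L$ at $\xi$. Summing over the orbit gives an invariant $m\in L$ with annihilator $\mathfrak a$. The map $A_k\to L$, $f\mapsto fm$, is $S_k$-linear. It is not $\bH_k$-linear, because its kernel is not stable under $\partial_{\alpha^\vee}$. Indeed, $\partial_{\alpha^\vee}(f)(\xi)$ is the derivative of $f$ at $\xi$ along the nonzero vector $\alpha$.

If all roots lie in $2\bX$, then all Cartan integers are even and $G=SL_2\times G'$. Tensoring with the polynomial module for $G'$, we reduce to $G=SL_2$. Here $a_1=h+\hbar$ and $a_0=-h$, and $\Omega$ exchanges them. In characteristic $2$, the relations \eqref{leib} say that $\partial_0$ and $\partial_1$ square to zero and commute with $h$. On $k[h,\epsilon]/(a_0a_1,\epsilon^2)$, let $\Omega$ act through $h\mapsto h+\hbar$, and put $\partial_0=c\epsilon a_1$ and $\partial_1=c\epsilon a_0$. Then $s_0=s_1=1$ for all $c$. So $c=0$ and $c=1$ give two different $\bH_k$-structures on one $S_k$-module. This completes the proof of Theorem \ref{thm2}(1).

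\subsection{Simple reflections.}
Suppose that $6\in k^\times$ and that $L$ descends for each simple reflection. We check the braid relations by a variant of the argument of \cite{Lo2}. Let $J=\{i,j\}$, where $s_is_j$ has order $m\in\{2,3,4,6\}$. Consider the operator on $L$
$$
\beta=\partial_i\partial_j\partial_i\cdots-\partial_j\partial_i\partial_j\cdots\qquad(m\text{ factors in each term}).
$$
Expand both sides of the braid relation for $s_i=1-a_i\partial_i$ and $s_j=1-a_j\partial_j$, using only \eqref{leib}. The words of length less than $m$ cancel, since they do so in $\bH$, where they are part of a basis. What remains is $\Pi\beta=0$, where $\Pi$ is the product of the positive coroots of $W_J$.

We have $\partial_i\beta=-\beta\partial_u$ for a suitable $u\in J$, and $\partial_if=f\partial_i+s_i\partial_i(f)$. So $f\beta=0$ implies
$$
0=\partial_if\beta=-f\beta\partial_u+s_i\partial_i(f)\beta=s_i\partial_i(f)\beta .
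$$
The ideal $\{f\in A_k:f\beta=0\}$ is thus stable under $\partial_i$, and likewise under $\partial_j$. It therefore contains the unit $\partial_{w_J}(\Pi)=2m$, and $\beta=0$.

Now take $G=GL_3$, $k=\mathbb F_3$ and $\hbar=0$. Let $C$ be the quotient of $A_k=k[x_1,x_2,x_3]$ by the elementary symmetric functions. Its top degree is the sign representation, spanned by $c=x_1^2x_2$. Choose a cocycle $z$ representing a nonzero class in $H^1(W,\mathrm{sgn})\cong\mathbb F_3$. On $L=C[\epsilon]/(\epsilon^2)$, let $\bX$ act trivially and let $w\in W$ act by $(1+\epsilon z(w)c)w$.

The cocycle is a coboundary on each subgroup of order $2$, so $L$ descends for every reflection. If $L$ were an $\bH_k$-module, the projection $L\to C$ would be $\bH_k$-linear by \ref{full}. Then $\partial_{w_0}c$ would be an invariant vector of the form $\pm(1+\epsilon f)$. The top degree part of $f$ would exhibit $z$ as a coboundary, which is false. This proves Theorem \ref{thm2}(2).

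\subsection{Extensions.}
Suppose that $|W|\in k^\times$. We show that $\bH_k\otimes^L_{S_k}L\cong L$ for every $\bH_k$-module $L$, which by adjunction gives the equality of $\Ext$ groups. Let $S^{aff}\subset S_k$ and $\bH^{aff}\subset\bH_k$ be the subrings attached to $\Wa$. Since $\bH_k=\bH^{aff}\otimes_{S^{aff}}S_k$, we may work with these instead.

Consider first a finite $W_J$. Its order divides $|W|$; let $\mathbf e$ be its symmetrizing idempotent. By \ref{full}, $A_k\cong\bH_J\mathbf e$ is a projective generator of $\bH_J\md$. Also $A_k\cong S_J\mathbf e$ is projective over $S_J$, and $\bH_J\otimes_{S_J}A_k=A_k$. Resolving $L$ by sums of copies of $A_k$, we find that $\bH_J\otimes^L_{S_J}L=L$.

The cellular chain complex of the apartment, tensored with $L$, is a resolution of $L$ by the modules $S^{aff}\otimes_{S_J}L$, where $J$ runs over the faces of the fundamental alcove. By the finite case, $\bH^{aff}\otimes^L_{S^{aff}}L$ is computed by the complex with terms
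$$
\bH^{aff}\otimes_{\bH_J}L=\bigoplus_{w\text{ minimal in }wW_J}\partial_w\otimes L .
$$
Filter this complex by the length of $w$. The graded piece belonging to $w$ is the chain complex, with coefficients in $L$, of the alcove relative to the union of those facets $j$ for which $ws_j<w$. For $w=1$ its homology is $L$, in degree zero. For $w\ne1$ it is acyclic. Indeed, the alcove is a product of simplices, and in at least one factor the chosen facets form a nonempty proper subset. This proves the assertion.

Conversely, suppose that $k$ maps to a field $\kappa$ whose characteristic divides $|W|$. Make $\kappa$ an $A_k$-module by evaluation at $0\in\ft^*$, and put $L=\Hom_{A_k}(\bH_k,\kappa)$. Then $\Ext^n_{\bH_k}(A_k,L)=0$ for $n>0$, whereas $\Ext^n_{S_k}(A_k,L)=H^n(\We,L)$.

Let $W_0\cong W$ be the group generated by the linear reflections $s_{\alpha^\vee}$. The functional $\theta\mapsto(\theta\cdot1)(0)$ is a $\We$-invariant element of $L$ taking the value $1$ at $1$. Evaluation at $1$ is a $W_0$-invariant map $L\to\kappa$, because $s_{\alpha^\vee}=1-\alpha^\vee\partial_{\alpha^\vee}$. So restriction $H^n(\We,\kappa)\to H^n(W_0,\kappa)$ factors through $H^n(\We,L)$. This restriction is surjective, as $W_0$ is a retract of $\We$, and its target is nonzero for some $n>0$. This proves Theorem \ref{thm2}(3).

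\subsection{Finite parabolic descent.}
Suppose that $\partial_{w_J}(f)=1$ for some $f\in A_k$. Then the element $\partial_{w_J}f$ of $\bH_J$ projects every module $L$ onto $L^J$. So $A_k$ is a projective generator of $\bH_J\md$, and Morita theory gives
\begin{equation}\label{finite}
A_k\otimes_{A_k^J}L^J\xrightarrow{\ \sim\ }L .
\end{equation}

By \cite{De} (see also \cite{St}), a prime $p$ divides $\tau$ if and only if there is a closed subsystem $\Psi^\vee$ of the coroots such that $\bX/\Z\Psi$ has $p$-torsion. The linear parts of the $a_j$, $j\in J$, form a base of a closed subsystem. The torsion index of this subsystem therefore divides a power of $\tau$. The integers $\partial_{w_J}(f)$ for $f\in\Sym^{\ell(w_J)}\ft$ can be computed modulo $\hbar$. Hence, if $\tau\in k^\times$, an $f$ as above exists for every $J$.

Assume that $2\tau\in k^\times$. The functor $M\mapsto M^{N\times N}$ on $\cW_k$ is represented by $\cD_k/\cD_k((l+\psi)(\fn)+(r-\psi)(\fn))$, whose opposite endomorphism ring is $Toda_k(G)$. By Theorem \ref{thm1} this functor is $L\mapsto L^I$. That functor is exact, commutes with direct sums and kills no nonzero object, so it is an equivalence onto $Toda_k(G)\md$.

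By \ref{full} and \eqref{finite}, $\Four$ is fully faithful and its image lies in the $fpd$ subcategory. Conversely, let $L$ lie in that subcategory. For every $J$, the operators \eqref{rankone} act on $L=A_k\otimes_{A_k^{W_J}}L^{W_J}$ through the first factor. So they satisfy the braid relations, and $L$ is in the image. This proves that (1) implies (2) and \eqref{lon} in Theorem \ref{thm3}.

Finally, assume (2). Then $2\in k^\times$ by Theorem \ref{thm2}, and $L\mapsto L^I$ is exact. Apply this functor to the surjection $\bH_k\to A_k$. Since $\bH_k^I=\partial_{w_0}\bH_k$, we obtain $f\in A_k$ with $\partial_{w_0}(f)=1$. The action of $W$ is linear in coordinates centered at $-\hbar\rho\in\ft_k^*$, and evaluating at that point gives $1\in\tau k$. \qed

\begin{remark}
The argument above also identifies the algebra itself. For every $k$, Theorem \ref{thm1} gives
$$
Toda_k(G)\cong\End_{\bH_k}\Big(\bH_k\Big/\sum_{i\in I}\bH_k\partial_i\Big)^{op}.
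$$
This is the integral form of the description of $Toda_1(G)$ as a spherical nil-Hecke algebra in \cite{BF}, \cite{Gi}.
\end{remark}

\subsection{}
When $2$ is not invertible, Theorem \ref{thm1} still describes $\cW_k$ by equivariant sheaves on $\ft_k^*$, but the Demazure operators must be supplied as additional data. We have not addressed whether the monoidal refinement of \cite{GG1} extends to every $k$.

\begin{thebibliography}{99}

\bibitem{Ba} E. Backelin, Representation of the category $\mathcal O$ in Whittaker categories, Int. Math. Res. Not. (1997), 153--172.
\bibitem{BBM} R. Bezrukavnikov, A. Braverman, I. Mirkovi\'c, Some results about geometric Whittaker model, Adv. Math. 186 (2004), 143--152.
\bibitem{BF} R. Bezrukavnikov, M. Finkelberg, Equivariant Satake category and Kostant--Whittaker reduction, arXiv:0707.3799.
\bibitem{BFN} A. Braverman, M. Finkelberg, H. Nakajima, Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II, Adv. Theor. Math. Phys. 22 (2018), 1071--1147.
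\bibitem{De} M. Demazure, Invariants sym\'etriques entiers des groupes de Weyl et torsion, Invent. Math. 21 (1973), 287--301.
\bibitem{GanG} W. L. Gan, V. Ginzburg, Quantization of Slodowy slices, arXiv:math/0105225.
\bibitem{Ga} T. Gannon, The coarse quotient for affine Weyl groups and pseudo-reflection groups, arXiv:2206.00175.
\bibitem{GG1} T. Gannon, V. Ginzburg, Quantization of the universal centralizer and central $D$-modules, arXiv:2409.18054.
\bibitem{Gi} V. Ginzburg, Nil Hecke algebras and Whittaker $D$-modules, arXiv:1706.06751.
\bibitem{GKV} V. Ginzburg, M. Kapranov, E. Vasserot, Residue construction of Hecke algebras, Adv. Math. 128 (1997), 1--19.
\bibitem{Ja} J. C. Jantzen, Representations of algebraic groups, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{KK} B. Kostant, S. Kumar, The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$, Adv. Math. 62 (1986), 187--237.
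\bibitem{Ku} S. Kumar, Kac--Moody groups, their flag varieties and representation theory, Birkh\"auser, 2002.
\bibitem{Lo1} G. Lonergan, A Fourier transform for the quantum Toda lattice, arXiv:1706.05344.
\bibitem{Lo2} G. Lonergan, A remark on descent for Coxeter groups, arXiv:1707.01156.
\bibitem{Mac} I. G. Macdonald, The Poincar\'e series of a Coxeter group, Math. Ann. 199 (1972), 161--174.
\bibitem{Ri} S. Riche, Kostant section, universal centralizer, and a modular derived Satake equivalence, arXiv:1411.3112.
\bibitem{St} R. Steinberg, Torsion in reductive groups, Adv. Math. 15 (1975), 63--92.
\bibitem{YZ} Z. Yun, X. Zhu, Integral homology of loop groups via Langlands dual groups, arXiv:0909.5487.

\end{thebibliography}
\end{document}
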